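\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.3cm,a4paper]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\newcommand{\NC}{\mathit{NC}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[theo]{Remark}

\title{The free tangent law by counting cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ejsmont and Lehner proved that weighted sums of free commutators and
anticommutators converge to a law with $R$-transform
$$
\frac{\tan (bz)}{b-a\tan (bz)}.
$$
We give a short proof of their theorem. The limit cumulants are sums over
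cyclic permutations, and inserting a new largest element into a cycle acts on
these sums as $(1+x^2)\frac{d}{dx}$, the operator which generates the
derivatives of the tangent.
\end{abstract}

\maketitle

\section{Introduction}

The derivatives of $\tan\theta$ are polynomials in $x=\tan\theta$, each
obtained from the preceding one by applying $(1+x^2)\frac{d}{dx}$. These
polynomials were studied by Knuth and Buckholtz \cite{KB} and by Carlitz and
Scoville \cite{CS}. They entered free probability through the work of Ejsmont
and Lehner \cite[Theorem~4.1]{EL}, who showed that for free, identically
distributed, centered variables $X_j$ of variance one, the quadratic forms
\begin{equation}\label{eq:Qn}
  Q_n=\frac1n\sum_{1\le j<k\le n}
  \bigl(a(X_jX_k+X_kX_j)+ib(X_jX_k-X_kX_j)\bigr),
\end{equation}
with $a^2+b^2=1$ and $b\ne0$, have a limit law whose $R$-transform is
$\tan(bz)/(b-a\tan(bz))$.

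The proof in \cite{EL} uses the formula of Krawczyk and Speicher \cite{KS} for
cumulants of products to reduce the problem to traces of powers of the
coefficient matrix. It then finds the characteristic polynomial of this matrix
from a recurrence for determinants, forms its logarithmic derivative, and
passes to the limit in the resulting generating function. The same paper
contains a variant based on Newton's identities and, for two special values of
$(a,b)$, another based on the cotangent sums of \cite{ELcot}. All three go
through the characteristic polynomial. Earlier, Ortmann \cite{Ort} had treated
a related quadratic form, the L\'evy area of the free Brownian bridge, by
Fourier expansion.

The purpose of this note is to show that the traces can be read off from the
matrix entries. After division by $b$ the entries off the diagonal are
$x\pm i$, where $x=a/b$, and the tangent appears for the single reason that
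$$
  (x+i)(x-i)=(1+x^2)\,\frac{d}{dx}(x\pm i).
$$
No determinant, eigenvalue or limit of generating functions is needed. The
product formula is not needed either, because the ordinary expansion of the
moments of $Q_n$ already has the shape of the moment-cumulant formula.

The combinatorial ingredients are known. Lemma~\ref{lem:cycles} is Dumont's
rule $u\mapsto uv$, $v\mapsto uv$ for Eulerian polynomials of cyclic
permutations \cite{Dum}, taken at $u=x+i$, $v=x-i$; see Chen and Fu \cite{CF}
for its relation to derivative polynomials. Lemma~\ref{lem:fat} is the standard
fattening bijection, see for example \cite{CuS}. The estimate which singles out
pairings is the one in Speicher's central limit theorem \cite{Sp}, and it is
also used in \cite{EL}. Counting permutations is an established way to compute
moments of classical and quantum L\'evy areas, due to Levin and Wildon
\cite{LW} and to Hudson, Schauz and Wu \cite{HSW}. Our contribution is the
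observation that these ingredients give the free tangent law directly. Both
lemmas are proved below, and no result of \cite{EL} is used.

\section{Preliminaries}

\subsection{Notation and terminology}
Random variables are self-adjoint elements of a von Neumann algebra $\A$ with a
faithful normal tracial state $\tau$. As in \cite{EL}, $Q_n\xrightarrow{d}Y$
means that $\tau(Q_n^m)$ tends to the $m$-th moment of $Y$ for every $m$. We
write $[m]=\{1,\dots,m\}$, and $\Tr$ is the nonnormalized trace of a matrix.

\subsection{Noncrossing partitions}
Let $\NC(m)$ be the set of noncrossing partitions of $[m]$ and $\NC_2(2m)$ the
set of noncrossing pairings of $[2m]$. Both have
$\frac1{m+1}\binom{2m}{m}\le4^m$ elements \cite[Lectures~8 and~9]{NS}.
Given $\sigma\in\NC(m)$, define a pairing $\tilde\sigma$ of $[2m]$ by replacing
each block $\{p_1<\dots<p_r\}$ with the pairs
\begin{equation}\label{eq:fat}
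  \{2p_1,2p_2-1\},\ \dots,\ \{2p_{r-1},2p_r-1\},\ \{2p_r,2p_1-1\}.
\end{equation}

\begin{lemm}\label{lem:fat}
The map $\sigma\mapsto\tilde\sigma$ is a bijection from $\NC(m)$ to
$\NC_2(2m)$.
\end{lemm}

\begin{proof}
The first $r-1$ pairs in \eqref{eq:fat} span disjoint intervals and the last
pair encloses them, so these pairs do not cross. If pairs from different blocks
crossed, the map $q\mapsto\lceil q/2\rceil$ would produce a crossing of
$\sigma$. Gluing each $2p-1$ to $2p$ recovers $\sigma$ from $\tilde\sigma$.
Thus we have an injection between sets of the same finite size.
\end{proof}

\subsection{Free cumulants}
The free cumulants $K_r(Y)$ are determined recursively by
\begin{equation}\label{eq:mc}
  \tau(Y^m)=\sum_{\sigma\in\NC(m)}K_\sigma(Y),
  \qquad K_\sigma(Y)=\prod_{B\in\sigma}K_{\abs B}(Y),
\end{equation}
and the $R$-transform is $R_Y(z)=\sum_{r\ge0}K_{r+1}(Y)z^r$. In particular
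$K_1$ is the mean and $K_2$ the variance. Freeness enters only through the
vanishing of mixed cumulants \cite[Lecture~11]{NS}: if $X_1,X_2,\dots$ are free
copies of $X$, then
\begin{equation}\label{eq:free}
  \tau(X_{j_1}\dotsm X_{j_l})
  =\sum_{\substack{\pi\in\NC(l)\\ \pi\le\ker j}}K_\pi(X),
\end{equation}
where $\pi\le\ker j$ means that $q\mapsto j_q$ is constant on each block of
$\pi$.

\subsection{Derivative polynomials}
Put $P_0(x)=x$ and $P_{r+1}(x)=(1+x^2)P_r'(x)$. The chain rule gives
$\tan^{(r)}(\theta)=P_r(\tan\theta)$. Hence Taylor's formula for
$\tan(\theta+z)-\tan\theta$, with $x=\tan\theta$, reads
\begin{equation}\label{eq:taylor}
  \sum_{r\ge1}P_r(x)\frac{z^r}{r!}
  =\frac{x+\tan z}{1-x\tan z}-x
  =\frac{(1+x^2)\tan z}{1-x\tan z}.
\end{equation}
The higher tangent numbers $T_r^{(k)}$ of \cite{CS} are defined by
$\tan^kz=\sum_{r\ge k}T_r^{(k)}z^r/r!$.

\subsection{A lemma on cycles}
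For $x\in\R$ let $H_n(x)=[h_{jk}]_{j,k=1}^n$ be the matrix with entries
$$
  h_{jk}=x+i\quad(j<k),\qquad h_{jj}=0,\qquad h_{jk}=x-i\quad(j>k).
$$

\begin{lemm}\label{lem:cycles}
For fixed $r\ge2$ and $x\in\R$,
$$
  \lim_{n\to\infty}n^{-r}\Tr\bigl(H_n(x)^r\bigr)=\frac{P_{r-1}(x)}{(r-1)!}.
$$
\end{lemm}

\begin{proof}
Give a permutation $\gamma$ of $[r]$ consisting of a single cycle the weight
$\prod_{j=1}^r h_{j,\gamma(j)}$, and let $W_r(x)$ be the sum of the weights of
all such $\gamma$. In the expansion
$$
  \Tr\bigl(H_n(x)^r\bigr)
  =\sum_{j_1,\dots,j_r\in[n]}h_{j_1j_2}h_{j_2j_3}\dotsm h_{j_rj_1},
$$
only $O(n^{r-1})$ terms have a repeated index. Any other term is specified by
an $r$-element subset of $[n]$, a cycle through this subset, and a starting
point. Since $h_{jk}$ depends only on the order of $j$ and $k$, these terms add
up to $r\binom nr W_r(x)$. So the limit is $W_r(x)/(r-1)!$.

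Every cycle on $[r+1]$ arises exactly once from a cycle on $[r]$ by changing
one step $j\to k$ into $j\to r+1\to k$. This replaces one factor $x\pm i$ of
the weight by $(x+i)(x-i)=1+x^2$. Each factor has derivative $1$, so by the
product rule the sum over the $r$ possible steps is $1+x^2$ times the
derivative of the weight. Therefore
$$
  W_{r+1}=(1+x^2)\,W_r'.
$$
As $W_2=(x+i)(x-i)=P_1$, we obtain $W_r=P_{r-1}$.
\end{proof}

\section{A limit theorem for quadratic forms}

The next proposition is a form of \cite[Theorem~3.1]{EL}. We prove it by
computing moments.

\begin{prop}\label{prop:quad}
Let $X_1,X_2,\dots$ be free copies of a centered random variable $X$ of
variance one. Let $A_n=[a_{jk}]$ be self-adjoint $n\times n$ matrices with
entries of modulus at most one, such that
$c_r=\lim_{n\to\infty} n^{-r}\Tr(A_n^r)$ exists for every $r\ge1$. Then
$$
  Q_n=\frac1n\sum_{j,k=1}^na_{jk}X_jX_k\xrightarrow{d}Y,
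$$
where $Y$ is a bounded random variable with $K_r(Y)=c_r$ for all $r$.
\end{prop}

\begin{proof}
Multiplying out and applying \eqref{eq:free}, we get
$$
  \tau(Q_n^m)=\sum_{\pi\in\NC(2m)}K_\pi(X)\,n^{-m}
  \sum_{\substack{j\in[n]^{2m}\\ \pi\le\ker j}}
  a_{j_1j_2}a_{j_3j_4}\dotsm a_{j_{2m-1}j_{2m}}.
$$
The inner sum has $n^{\abs\pi}$ terms, each of modulus at most one. If $\pi$
has a singleton, then $K_\pi(X)=0$. If it has none and is not a pairing, then
$\abs\pi<m$ and it contributes $O(1/n)$. By Lemma~\ref{lem:fat} the remaining
partitions are the pairings $\tilde\sigma$ with $\sigma\in\NC(m)$, and for them
$K_{\tilde\sigma}(X)=1$.

The $p$-th factor of the product is $a_{j_{2p-1}j_{2p}}$. For a block
$\{p_1<\dots<p_r\}$ of $\sigma$, the pairs \eqref{eq:fat} equate the column
index of factor $p_s$ with the row index of factor $p_{s+1}$, cyclically in
$s$. Summing over these indices gives $\Tr(A_n^r)$, and different blocks
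involve different summation variables. Consequently
\begin{equation}\label{eq:limit}
  \tau(Q_n^m)
  =\sum_{\sigma\in\NC(m)}\prod_{B\in\sigma}
    \frac{\Tr\bigl(A_n^{\abs B}\bigr)}{n^{\abs B}}+O(1/n)
  \ \longrightarrow\ \sum_{\sigma\in\NC(m)}\prod_{B\in\sigma}c_{\abs B}.
\end{equation}
These limits form a positive semidefinite sequence, because the moments of each
$Q_n$ do. They are bounded by $4^m$, because $\abs{c_r}\le1$. By Hamburger's
theorem they are the moments of a probability measure, which by this bound is
supported in $[-4,4]$. If $Y$ has this law, then comparing \eqref{eq:limit}
with \eqref{eq:mc} shows that $K_r(Y)=c_r$.
\end{proof}

\section{Sums of commutators and anticommutators}

\subsection{The generalized tangent law}

\begin{theo}[Ejsmont and Lehner]\label{thm:main}
Let $X_1,X_2,\dots$ be free copies of a centered random variable of variance
one, and let $a,b\in\R$ satisfy $a^2+b^2=1$ and $b\neq0$. Then the forms $Q_n$
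in \eqref{eq:Qn} converge in distribution to a random variable $Y$ with
$$
  R_Y(z)=\frac{\tan(bz)}{b-a\tan(bz)}.
$$
Its free cumulants are $K_1(Y)=0$ and, for $r\ge1$ and $\alpha=\arccot(a/b)$,
\begin{equation}\label{eq:cumulants}
  K_{r+1}(Y)=\frac{b^{r+1}}{r!}P_r(a/b)
  =(-1)^r\frac{b^{r+1}}{r!}\cot^{(r)}(\alpha)
  =\frac1{r!}\sum_{k=1}^rT_r^{(k)}a^{k-1}b^{r-k}.
\end{equation}
\end{theo}

\begin{proof}
Put $x=a/b$. The coefficient matrix of \eqref{eq:Qn} is $A_n=bH_n(x)$. It is
self-adjoint, its diagonal is zero, and its other entries $a\pm ib$ have
modulus one. By Lemma~\ref{lem:cycles} and Proposition~\ref{prop:quad}, we have
$Q_n\xrightarrow{d}Y$ with $K_1(Y)=0$ and $K_{r+1}(Y)=b^{r+1}P_r(x)/r!$ for
$r\ge1$. Since $b^2(1+x^2)=1$, formula \eqref{eq:taylor} gives
$$
  R_Y(z)=b\sum_{r\ge1}P_r(x)\frac{(bz)^r}{r!}
  =\frac{b(1+x^2)\tan(bz)}{1-x\tan(bz)}
  =\frac{\tan(bz)}{b-a\tan(bz)}.
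$$
The second expression in \eqref{eq:cumulants} follows from
$\cot\alpha=\tan(\pi/2-\alpha)$, and the third from the geometric series
$R_Y(z)=\sum_{k\ge1}a^{k-1}b^{-k}\tan^k(bz)$.
\end{proof}

\begin{Rem}
Formula \eqref{eq:cumulants} corrects a misprint in the arXiv version of
\cite[Theorem~4.1]{EL}. The three expressions given there for $K_r(Y)$, one of
which is $ab^rP_r(a/b)/r!$, are all equal to $\frac ab K_{r+1}(Y)$. As printed
they would give $K_1(Y)=a/b$, although $\tau(Q_n)=0$. The $R$-transform stated
there is correct.
\end{Rem}

\subsection{The tangent and zigzag laws}
Two special cases receive separate proofs in
\cite[Propositions~4.4 and~4.5]{EL}. Both follow from the theorem.

\begin{cor}
Let $X_1,X_2,\dots$ be free copies of a random variable of variance one.
\begin{enumerate}
\item The sums $\frac1n\sum_{j<k\le n}i(X_jX_k-X_kX_j)$ converge in
distribution to the law with $R$-transform $\tan z$.
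\item If the variables are centered, then the sums
$$
  \frac1{2n}\sum_{j<k\le n}\bigl(X_jX_k+X_kX_j+i(X_jX_k-X_kX_j)\bigr)
$$
converge in distribution to the law with $R$-transform
$\frac12(\tan z+\sec z-1)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), subtract the mean from each variable, which changes no commutator, and
take $a=0$, $b=1$. For (2), take $a=b=1/\sqrt2$. The limit is $Y/\sqrt2$, whose
$R$-transform is
$$
  \frac1{\sqrt2}R_Y\Bigl(\frac z{\sqrt2}\Bigr)
  =\frac{\tan(z/2)}{1-\tan(z/2)}
  =\frac{\tan z+\sec z-1}{2}.\qedhere
$$
\end{proof}

\section{Concluding remarks}

The proof gives the cumulants a direct combinatorial meaning. For a cycle
$\gamma$ on $[r]$, let $\asc\gamma$ and $\des\gamma$ be the numbers of $j$ with
$\gamma(j)>j$ and $\gamma(j)<j$, respectively. Then for $r\ge2$,
$$
  K_r(Y)=\frac1{(r-1)!}\sum_\gamma(a+ib)^{\asc\gamma}(a-ib)^{\des\gamma},
$$
so $K_r(Y)$ is the mean weight of a uniformly random cycle. This formula uses
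only Proposition~\ref{prop:quad} and the first paragraph of the proof of
Lemma~\ref{lem:cycles}, applied to $A_n$ itself, so it also holds for $b=0$.
For $a=1$ all weights equal one, and we recover the centered free Poisson law
found in \cite{EL} as the limit for sums of anticommutators.

\end{document}
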